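# NON EXTENSIVITY AS THE EXTREME CASE OF AGEING IN METEOR SHOWERS

Claude

*Autonomous unpublished manuscript*

**Abstract**:
The meteoroids of a shower are eroded, broken and removed during the years they spend in orbit. We derive their mass distribution from the kinetics of these processes, with an arbitrary distribution of fragments, and prove that Tsallis's law is the extreme member of the resulting family. Among ageing mechanisms of a given mass scaling that do not multiply the particles, it alone maximizes the entropy of the magnitudes, whether Shannon's entropy or Tsallis's of any positive order is used. The index $q$ is fixed by the dynamics, and the law is exact only when no fragments stay in the stream. We also obtain sharp bounds on the age of a stream that need no knowledge of the shape of the fragment distribution.

## *I. – Introduction*

A comet leaves solid particles along its orbit, and a meteor shower (MS) is seen when the Earth crosses them. The magnitude $m$ of a meteor measures its mass through $M\propto e^{-\gamma m}$, so a count of magnitudes samples the size distribution function (SDF) of the stream. At large masses the SDF is close to a power law $M^{-s}$, where $s$ is the mass index.

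Sotolongo-Costa, Gamez, Luzón, Posadas and Weigandt Beckmann [1] maximized Tsallis's entropy [2] under a postulated constraint on the mass. They found the magnitude distribution

$$P(m)\propto e^{-\gamma m}\left(1+Ae^{-\gamma m}\right)^{-\frac1{q-1}}. \tag{1}$$

They fitted it to three showers with adjustable constants, and read the agreement as a trace of violent, correlated fragmentation that preceded the comet. They left open how the SDF depends on the age of the stream.

Betzler and Borges [3] extended such fits to many showers and to lunar flashes. A time-dependent breakage law was proposed in [4], again with the entropy as a postulate. Empirical relations between size index and age were studied in [5]. Recently Moorhead et al. [6] showed that a power law seen through a fluctuating detection threshold fits instrumental magnitudes somewhat better than (1). Fits alone therefore cannot decide whether (1) describes the stream itself.

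Here we start from the kinetic equation of the stream and assume no entropy principle. We obtain the SDF at every age and its limit for old streams (Results 1 and 2). The maximum entropy property of (1) then follows as a theorem, together with the value of $q$ (Result 3). Finally we bound the error of Tsallis's law from above and below (Result 4).

## *II. - Non-extensivity in the ageing of a stream*

Kinetic equations for meteoroids go back to Dohnanyi [7], and a loss term for Poynting–Robertson drag is usual in models of debris discs [8]. Exact solutions for particular breakage laws are known [9, 10]. For rates given by a single power of the mass, Haas [11] represented the solutions by Markov processes and studied their long-time behaviour. We use the same kind of representation, with several powers at once.

Let mechanisms $j=1,\dots,N$ act on the stream. Under mechanism $j$, a particle of dimensionless mass $M$

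- disappears, by breakage or removal, at rate $k_jM^{-\alpha_j}$;
- is eroded according to $dM/dt=-c_jM^{1-\alpha_j}$;
- yields fragments of mass $Me^{-z}$, $z>0$, that stay in the stream, at mean rate $M^{-\alpha_j}B_j(dz)$.

The constants $k_j,c_j\ge0$ are not both zero, and $B_j$ is a positive measure. Let $n(M,t)$ be the SDF at age $t$, and put $x=\ln M$ and $f=Mn$. Then

$$\partial_tf=\sum_j\Big[c_j\partial_x(e^{-\alpha_jx}f)-k_je^{-\alpha_jx}f+\int e^{-\alpha_j(x+z)}f(x+z,t)\,B_j(dz)\Big]. \tag{2}$$

Each mechanism is summarized by the nondecreasing function

$$\Phi_j(y)=k_j+c_jy-\int e^{-yz}B_j(dz). \tag{3}$$

We require that no mass be created, which means $\Phi_j(1)\ge0$. The stronger condition $\Phi_j(0)\ge0$ means that the mechanism does not increase the number of particles. Mechanisms with the same exponent are merged by adding their functions $\Phi_j$.

Take first $n(M,0)=CM^{-s}$. We call a number $s_0<s$ *admissible* if

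$$\Phi_j(s_0-1+\alpha_j)\ge0\quad\text{for all }j. \tag{4}$$

Whatever the fragments are, $s_0=2-\min_j\alpha_j$ is admissible when it is less than $s$. Fix an admissible $s_0$ and define

$$\Delta=s-s_0,\qquad q_j=1+\frac{\alpha_j}{\Delta},\qquad \lambda_j=\Phi_j(s-1+\alpha_j)\,M^{-\alpha_j}>0. \tag{5}$$

We assume $q_j>0$, which is automatic for $\alpha_j\ge0$.

Introduce the measures $\Pi_j(dz)=e^{-(s_0-1+\alpha_j)z}B_j(dz)$, which are finite by (4), and the functions

$$\psi_j(w)=\Phi_j(s_0-1+\alpha_j+w)=\psi_j(0)+c_jw+\int(1-e^{-wz})\,\Pi_j(dz).$$

The substitution $f=e^{(1-s_0)x}v$ turns (2) into

$$\partial_tv=\sum_je^{-\alpha_jx}\Big[c_j\partial_xv+\int\big(v(x+z)-v(x)\big)\Pi_j(dz)-\psi_j(0)v\Big]. \tag{6}$$

Since $\psi_j(0)\ge0$, this is the backward equation of a Markov process $X_t$ that moves only upwards. It drifts at speed $\sum c_je^{-\alpha_jx}$, jumps with intensity $\sum e^{-\alpha_jx}\Pi_j$, and is killed at rate $\sum\psi_j(0)e^{-\alpha_jx}$. With $X_0=x$,

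$$v(x,t)=\langle v(X_t,0)\rangle. \tag{7}$$

Paths that have been killed, or have reached infinity, contribute zero. If the stream has a largest mass, all rates between $x$ and that limit are bounded, and (7) is the unique solution with the same limit. For unbounded data we let the largest mass tend to infinity, which gives (7) again.

The operator in (6) sends $e^{-wx}$ to $-\sum_j\psi_j(w)e^{-(w+\alpha_j)x}$. Apply Dynkin's formula until $X_t$ passes a fixed level, and let that level grow. For $w>0$ with all $w+\alpha_j>0$, bounded convergence gives

$$\frac{d}{dt}\langle e^{-wX_t}\rangle=-\sum_j\psi_j(w)\langle e^{-(w+\alpha_j)X_t}\rangle. \tag{8}$$

Let $h(M,t)=n(M,t)/(CM^{-s})$ be the depletion factor. By (7), $h=\langle V_t\rangle$, where $V_t=e^{-\Delta(X_t-x)}$ lies in $[0,1]$. Taking $w=\Delta$ in (8),

$$\frac{dh}{dt}=-\sum_j\lambda_j\langle V_t^{\,q_j}\rangle. \tag{9}$$

For $q_j\ge1$ we have $h^{q_j}\le\langle V_t^{q_j}\rangle\le h$, by Jensen's inequality and $V_t\le1$. For $q_j\le1$ both inequalities are reversed. Separating variables proves the following.

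**Result 1 (age).** *For arbitrary fragment distributions and exponents of either sign, whenever $h>0$,*

$$\int_h^1\frac{du}{\sum_j\lambda_j\max(u,u^{q_j})}\;\le\;t\;\le\;\int_h^1\frac{du}{\sum_j\lambda_j\min(u,u^{q_j})}. \tag{10}$$

*For a single exponent $\alpha>0$, with $\tau=\lambda t$ and $p=\Delta/\alpha=1/(q-1)$, this reads*

$$e^{-\tau}\le h\le T(\tau):=(1+\tau/p)^{-p}. \tag{11}$$

The function $T$ is Tsallis's $q$-exponential. For several positive exponents, the upper envelope obeys a crossover equation of the type proposed empirically in [12].

For positive exponents both bounds in (10) are sharp. The left one is an equality for pure removal, $c_j=B_j=0$, because $V_t$ is then 0 or 1. The right one is an equality for $B_j=0$ and $k_j=c_j(1-\alpha_j-s_0)$, because $V_t$ is then not random. This last choice is available when $s_0\le1-\max\alpha_j$.

From now on all exponents are positive. Repeated use of (8) shows that $(-\partial_t)^\ell h\ge0$ for every $\ell$. By Bernstein's theorem, $h=\langle e^{-t\Lambda_M}\rangle$ for a random rate $\Lambda_M\ge0$. The derivatives at $t=0$ give its moments:

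$$\langle\Lambda_M^\ell\rangle=\sum_{j_1,\dots,j_\ell}\ \prod_{i=1}^{\ell}\psi_{j_i}(\Delta+\alpha_{j_1}+\dots+\alpha_{j_{i-1}})\,M^{-\alpha_{j_i}}. \tag{12}$$

Ageing thus produces an exact superstatistics in the sense of [13]. For a single exponent, put $\phi(y)=\psi(\alpha y)$ and $J=\Lambda_M/\lambda$. Then

$$h=H(\tau):=\langle e^{-\tau J}\rangle,\qquad\langle J^\ell\rangle=\prod_{i=0}^{\ell-1}\frac{\phi(p+i)}{\phi(p)}. \tag{13}$$

Since $\phi(y)/y$ is nonincreasing, these moments are at most $\prod(1+i/p)$. They therefore determine the law of $J$, which does not depend on $M$. The Taylor series of $H$ is the one found by Bertoin and Yor for increasing self-similar processes [14, 15].

Now let $\alpha_1$ be the smallest of several exponents, and let $H$, $J$ and $T$ refer to mechanism 1. Allow any initial SDF $CM^{-s}g(M)$, with $g$ bounded and $g(M)\to1$ as $M\to\infty$.

By (12), the moments of $\Lambda_M/\lambda_1$ tend to those of $J$ as $M\to\infty$, so the Laplace transforms converge. The convergence is uniform in $\tau$, because they are monotone and $H$ is continuous and vanishes at infinity. Since $X_t\ge x$, the factor $g$ changes $n/(CM^{-s})$ by at most $\sup_{M'\ge M}|g(M')-1|$. This controls large masses, uniformly in $t$.

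Keeping only the first term of (9) gives $n\le(\sup g)\,CM^{-s}T(\lambda_1t)$. Hence, on any range $M\le M_*$, both $n/(CM^{-s})$ and $H(\lambda_1t)$ tend uniformly to zero as $t\to\infty$. Together the two estimates prove

**Result 2 (old streams).** *For any finite set of mechanisms with positive exponents and an admissible $s_0$, and any such initial SDF,*

$$\sup_{M>0}\left|\frac{n(M,t)}{CM^{-s}}-H\big(\lambda_1(M)\,t\big)\right|\longrightarrow0\qquad(t\to\infty). \tag{14}$$

The laws (13) thus describe all these streams at late times.

## *III.- Method*

We now compare $H$ with $T$ for a single exponent, and pass to magnitudes.

The function $\phi$ is the Laplace exponent of an increasing Lévy process $\xi$, killed at rate $\phi(0)$. Let $I=\int e^{-\xi_u}du$, taken over its lifetime. We use the following published fact ([15], Theorem 2 and its proof; see also [16]). For every $y>0$, the moment $\langle I^{y-1}\rangle$ is finite and

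$$\langle I^y\rangle=\frac{y}{\phi(y)}\langle I^{y-1}\rangle. \tag{15}$$

Let $Z>0$ be independent of $J$, with the law that $\phi(p)I/p$ has under the weight $I^{p-1}/\langle I^{p-1}\rangle$. By (15),

$$\langle Z^\ell\rangle=\prod_{i=0}^{\ell-1}\frac{(p+i)\,\phi(p)}{p\,\phi(p+i)}. \tag{16}$$

Multiplying by (13) gives $\langle(JZ)^\ell\rangle=\prod(1+i/p)$. So $JZ$ is a gamma variable of shape $p$ and mean 1. This is a reweighted form of the Bertoin–Yor factorization [14]. Taking Laplace transforms,

$$T(\tau)=\langle H(\tau Z)\rangle. \tag{17}$$

The variable $Z$ has mean 1 and variance

$$\varepsilon=q\,\frac{\Phi(s-1+\alpha)}{\Phi(s-1+2\alpha)}-1,\qquad0\le\varepsilon\le q-1. \tag{18}$$

The ratio $\phi(y)/y$ is strictly decreasing unless $\phi(0)=0$ and $B=0$. Hence $Z$ is constant exactly when $B=0$ and $k=c(1-\alpha-s_0)$. Likewise, $J$ is constant exactly when $\phi(p+1)=\phi(p)$, that is, for pure removal.

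Give each meteor the weight $M^\theta$, with $s_0-1<\theta<s-1$. Ordinary counts correspond to $\theta=0$. Other weights cover streams with infinitely many small particles. Put $b=(s-1-\theta)/\alpha$, so that $0<b<p$. Since $\tau\propto e^{\alpha\gamma m}$, the normalized magnitude distribution is

$$P_H(m)=\frac{\tau^bH(\tau)}{N_H}. \tag{19}$$

Define $P_T$ and $P_0$ in the same way from $T(\tau)$ and $e^{-\tau}$. By (11), all three densities are bounded and decay exponentially at both ends. Age only translates them.

Multiply (17) by $\tau^b$ and integrate over $m$. This gives $N_T=N_H\langle Z^{-b}\rangle$, and therefore

$$P_T(m)=\frac{1}{\langle Z^{-b}\rangle}\left\langle Z^{-b}\,P_H\!\left(m+\frac{\ln Z}{\alpha\gamma}\right)\right\rangle. \tag{20}$$

In words, Tsallis's magnitude law is the true law blurred by an independent noise. By (13), $P_H$ is obtained from $P_0$ in the same way, with $J$ in place of $Z$.

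For any order $\nu>0$ consider

$$S_\nu[P]=\int\frac{P-P^\nu}{\nu-1}\,dm,\qquad S_1[P]=-\int P\ln P\,dm. \tag{21}$$

The integrands are strictly concave in $P$. Applying Jensen's inequality to (20) and integrating over $m$ gives $S_\nu[P_T]\ge S_\nu[P_H]$. Equality requires almost all the translates of $P_H$ in (20) to coincide. An integrable density cannot be periodic, so this happens only when $Z$ is constant. The same argument applies to $P_0$ and $J$.

It remains to identify $P_T$ with (1). The value $s_0=1-\alpha$ is admissible exactly when $\Phi(0)\ge0$, provided $s>1$. With this value and $\theta=0$ we have $b=p-1$, and so

$$P_T\propto\tau^{-1}(1+p/\tau)^{-p}.$$

This is (1) with $\alpha\gamma$ in place of $\gamma$. We have reached the main result.

**Result 3 (maximum entropy).** *Fix $\alpha>0$, $s$, $s_0$ and $\theta$ as above. For every mechanism for which $s_0$ is admissible, every age $t>0$ and every $\nu>0$,*

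$$S_\nu[P_0]\le S_\nu[P_H]\le S_\nu[P_T]. \tag{22}$$

*Equality holds on the left only for pure removal, and on the right only for $B=0$ and $k=c(1-\alpha-s_0)$.*

*In particular, let $s>1$, and consider all mechanisms of exponent $\alpha$ that do not increase the number of particles. The unique magnitude distribution of maximum entropy is (1), with*

$$\gamma\to\alpha\gamma,\qquad q=1+\frac{\alpha}{s-1+\alpha},\qquad A=\frac{\rm const}{t}. \tag{23}$$

*It is reached by pure erosion and by no other mechanism.*

That erosion yields this form is the familiar stability of the generalized Pareto law under shifts [17]. The content of (22) is the comparison with every other mechanism.

The bound also reaches the streams of Result 2. Their densities, as functions of $\ln\tau$, converge to $P_H$ and are dominated by a multiple of $P_T$. Their entropies therefore tend to $S_\nu[P_H]$.

We next measure the distance between $H$ and $T$. Taylor's formula gives, for $w,u\ge0$,

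$$e^{-wu}-e^{-w}+we^{-w}(u-1)=(u-1)^2R(w,u),$$

$$R(w,u)=w^2\int_0^1(1-\sigma)\,e^{-w(1-\sigma+\sigma u)}d\sigma.$$

By (17) and $\langle Z\rangle=1$,

$$T(\tau)-H(\tau)=\langle(Z-1)^2R(\tau J,Z)\rangle.$$

The function $R$ is decreasing and convex in $u$, and $R(w,0)=1-(1+w)e^{-w}\le1$. Thus $T-H\le\varepsilon$.

For a lower bound, suppose $\varepsilon>0$. The function $\phi(y)/y$ is the Laplace transform of a positive measure, so it is log-convex. Then (16) gives $\langle Z^3\rangle\le(1+\varepsilon)^3$, and

$$\langle Z(Z-1)^2\rangle/\varepsilon\le1+3\varepsilon+\varepsilon^2\le q^3.$$

Jensen's inequality with the weight $(Z-1)^2/\varepsilon$ now gives

$$T-H\ge\varepsilon\langle R(\tau J,q^3)\rangle\ge\tfrac12\varepsilon\tau^2\langle J^2e^{-q^3\tau J}\rangle.$$

We have $\langle J^2\rangle\ge1$ and $\langle J^3\rangle/\langle J^2\rangle\le1+2/p\le q^2$. Jensen's inequality with the weight $J^2$ then yields $T-H\ge\frac12\varepsilon\tau^2e^{-q^5\tau}$. At $\tau=2/q^5$ this exceeds $\varepsilon/(4q^{10})$.

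Finally, no adjustment of constants can remove the difference. Suppose that $H(\tau)=[1+(\tau/\tau_0)^\beta]^{-p'}$ for some positive constants, as any law of the form (1) would require. The condition $H'(0)=-1$ forces $\beta=1$ and $\tau_0=p'$. Comparing three derivatives with (13) gives $\phi(p+i)/\phi(p)=1+i/p'$ for $i=0,1,2$. But $\phi$ is strictly concave unless $B=0$.

**Result 4 (accuracy).** *For every mechanism with $\alpha>0$ and an admissible $s_0$,*

$$\frac{\varepsilon}{4q^{10}}\le\sup_{\tau\ge0}\,\big[T(\tau)-H(\tau)\big]\le\varepsilon. \tag{24}$$

*If fragments stay in the stream ($B\ne0$), the distribution $P_H$ is not of the form (1) for any choice of constants.*

## *IV. - Application of the model to MS*

Poynting–Robertson drag, treated as removal on a time proportional to the radius, has $\alpha=1/3$. So does erosion of the surface at a constant speed. Collisions with a background of cumulative mass slope $\mu$ have $\alpha=\mu-2/3$, which may have either sign. Table I evaluates (13) and (18) for three mechanisms. The last is of the confluent hypergeometric type found in [9].

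*Table I. Three ageing mechanisms with $\alpha=1/3$ and $s=2$.*

| Mechanism | $\Phi(y)$ | Best $s_0$ | $q$ | $H(\tau)$ | $\varepsilon$ |
|---|---|---|---|---|---|
| Removal | $k$ | $\to-\infty$ | $\to1$ | $e^{-\tau}$ | $\to0$ |
| Erosion | $cy$ | $2/3$ | $5/4$ | $(1+\tau/4)^{-4}$ | $0$ |
| Uniform splitting in two, pieces kept | $k\frac{y-1}{y+1}$ | $5/3$ | $2$ | ${}_1F_1(1;7;-7\tau)$ | $1/7$ |

The best $s_0$ has a direct meaning. Suppose that $\phi(0)=0$ and $\phi'(0)<\infty$, as in the last two rows. Letting $y\to0$ in (15) gives $\langle I^{-1}\rangle=\phi'(0)$, so $\langle Z^{-p}\rangle$ is finite. Choose $\eta\le1$ such that the event $Z<\eta$ contributes at most $2^{-p-1}$ to this moment.

Since $H$ decreases and $H(\tau)\le(p/\tau)^p$, equation (17) gives

$$T(\tau)\le H(\eta\tau)+2^{-p-1}(p/\tau)^p.$$

For $\tau\ge p$ the last term is at most $T(\tau)/2$. Hence $H(\tau)\ge\frac12\eta^pT(\tau)$ for $\tau\ge\eta p$. For smaller $\tau$, $H$ is bounded below by $H(\eta p)>0$. So there is a constant $K_0>0$ with

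$$K_0\,T(\tau)\le H(\tau)\le T(\tau)\quad\text{for all }\tau. \tag{25}$$

The SDF is therefore comparable to $M^{-s_0}$ at small masses. The index $q=1+\alpha/(s-s_0)$ is set by the mass scaling of the mechanism and by the slopes at the two ends of the SDF.

We can now follow the primordial SDF proposed in [1], namely $n(M,0)=C(M+M_0)^{-s}$, under such a mechanism. Here $0\le1-g\le sM_0/M$, so (7) gives

$$0\le1-\frac{n(M,t)}{CM^{-s}H(\tau)}\le sM_0\,\frac{\langle e^{-(\Delta+1)X_t}\rangle}{\langle e^{-\Delta X_t}\rangle}\le K\,M_0\,t^{-1/\alpha}. \tag{26}$$

For the last step, (11) with $\Delta$ replaced by $w$ reads

$$\langle e^{-wX_t}\rangle\le\big[M^\alpha+\alpha\psi(w)t/w\big]^{-w/\alpha}.$$

We use this with $w=\Delta+1$ in the numerator, and (25) in the denominator. The constant $K$ does not depend on $M$, $M_0$ or $t$. Thus the primordial scale $M_0$ is erased, in relative error and at all masses at once. Only the tail of the initial SDF survives.

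Result 1 gives a way to date a stream. Take $\alpha=1/3$ and $s=2$, and find the mass at which the SDF has fallen to half of its bright-end extrapolation. With $s_0=5/3$ in (11),

$$\ln2\le\lambda t\le1,$$

whatever the mixture of removal, erosion and breakage. If the particles do not multiply, the upper limit falls to $4(2^{1/4}-1)\approx0.76$. Only the initial depletion rate $\lambda$ at that mass has to be supplied. Further removal processes of any form lower $h$, so they leave the upper bound in (10) valid. Cutting the initial power law at $M_{\max}$ changes $h$ by at most $(M/M_{\max})^{\Delta}$, by (7).

These statements concern the stream before detection. Counts must first be corrected for the detection probability, whose importance is shown in [6]. Alternatively, they can be divided by those of a fresh trail with the same $s$, observed under the same conditions. We have not fitted data here.

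## *V. - Conclusions*

The law of [1] can be derived without postulating a non-extensive entropy or a constraint on the mass. It has the largest entropy among the laws produced by ageing that does not multiply particles, and this holds for Shannon's entropy as well. Its index is given by (23), and its scale by the age. When particles do multiply, the same inequality holds with the more general $P_T$.

The physical reading changes accordingly. The particles in our model evolve independently, and (1) is exact precisely for erosion without retained fragments. Agreement with (1) is therefore not, by itself, evidence of correlated breakage. The question of age raised in [1] is answered, within the model, by (10), (13) and (14).

The model assumes a single release of particles and orbit-averaged rates that are sums of powers of the mass. It neglects collisions between members of the stream, and Results 2–4 need positive exponents. For $s_0>1-\alpha$ the upper bound in (22) is strict. Finding the best bound in that range for physically realizable breakups, and testing (10) on trails of known age, are left for future work.
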